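\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,tikz}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black,urlcolor=blue!55!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}

\title{A direct proof of quadratic extinction for synchronous majority dynamics on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang and Zhong recently proved that synchronous four-neighbour majority dynamics with fair tie-breaking erases an \(N\times N\) square in a time \(T_N\) of order \(N^2\), outside an event of probability exponentially small in \(N\). Their proof passes to continuous time by censoring and then invokes the known extinction estimates for zero-temperature Glauber dynamics. We give a short, self-contained proof in discrete time. A discrete perimeter never increases, and Euler's formula shows that the expected loss of area in one round is at most one for a connected set and at least one for a nonempty set without holes. Filling the holes after each round gives the upper bound. Keeping only the component with the largest ratio of area to perimeter gives the lower bound. The argument applies to every finite initial set and has explicit constants: for all \(N\ge1\), we have \(N^2/64<T_N\le17N^2\) with probability at least \(1-2e^{-N/2}\), and \(N^2/8\le\EE T_N\le5N^2\).
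\end{abstract}

\section{Introduction and main results}\label{sec:intro}

A planar droplet moving by curvature loses area at a rate determined by its topology, so its lifetime should be proportional to its area. The obstacle to using this principle on a lattice is that a random droplet may break into pieces or enclose holes. For synchronous majority dynamics, it turns out that neither event has to be ruled out: surplus pieces can be discarded, and holes can be filled at a cost paid for by the perimeter.

Each site of \(\Z^2\) is in state \(0\) (\emph{vacant}) or \(1\) (\emph{occupied}). In each round, all sites simultaneously adopt the majority state of their four nearest neighbours. A site that sees two neighbours in each state follows a fair coin, and the coins are independent over sites and rounds. Suppose that the initial configuration \(x\) differs from a constant background \(b\in\{0,1\}\) at finitely many sites. Its \emph{recovery time} \(T_x\in\{0,1,\ldots,\infty\}\) is the number of rounds until the configuration is identically \(b\), and its \emph{size} \(n(x)\) is the smallest \(N\) for which the exceptional sites fit in a translate of \(Q_N=\{0,\ldots,N-1\}^2\). For a finite set \(X\), abbreviate \(T_{\one_X}\) to \(T_X\), and put
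\[
  T_N=T_{Q_N},\qquad \tau(N)=\sup_{n(x)=N}\EE T_x .
\]

The bound \(\tau(N)=O(N^3)\) is due to Fat\`es, Marcovici, and Taati, who conjectured that the true order is \(N^2\)~\cite[Proposition~4.1 and Question~7.4]{fmt}. Yang and Zhong~\cite[Theorem~1.1]{yz} settled the conjecture, with exponentially small tails. They compare parallel updates with Poisson updates, using the Peres--Winkler censoring inequality~\cite{pw} and two embeddings of one schedule in the other. The quadratic scale itself is then imported from continuous time, where the upper tail was bounded by Fontes, Schonmann, and Sidoravicius~\cite{fss} and the lower tail by Caputo, Martinelli, Simenhaus, and Toninelli~\cite{cmst}.

We reprove the theorem of Yang and Zhong without any of these inputs. The version below gives explicit values to their unspecified constants and holds for all \(N\).

\begin{theorem}[Quadratic extinction]\label{thm:main}
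For every \(N\ge1\),
\begin{equation}\label{eq:window}
  \PP(T_N\le N^2/64)+\PP(T_N>17N^2)\le 2e^{-N/2},
\end{equation}
and \(T_N\) stochastically dominates \(T_x\) whenever \(n(x)=N\). Furthermore, \(\tau(N)=\EE T_N=\Theta(N^2)\), we have \(\EE T_N^r=\Theta(N^{2r})\) for each fixed \(r>0\), and for each \(\lambda>0\),
\begin{equation}\label{eq:expmoment}
  \sup_{n(x)=N}\EE\bigl[e^{\lambda T_x/N^2}\bigr]\le\frac{e^{16\lambda}}{1-2\lambda/N}\qquad(N>2\lambda).
\end{equation}
\end{theorem}

Several ingredients have a history. Chayes, Schonmann, and Swindle~\cite{css} proved linear decay of the area for a continuous-time dynamics in which the droplet is forbidden to split, and the lower bound in~\cite[Section~8]{cmst} follows a modified dynamics confined to a class of regular shapes. Our perimeter is the Goles--Olivos Lyapunov functional~\cite{go} (see also~\cite{tt}), and the count in Lemma~\ref{lem:euler} is Gray's formula for the Euler number of a binary image~\cite{gray}. The closest precedent for our upper bound is the work of Regnault, Schabanel, and Thierry~\cite{rst} on an asynchronous automaton: they take a convex hull after each update and follow a combination of area and energy. The exponential estimates use Hoeffding's method~\cite{hoeffding}, and the parity decomposition appears in~\cite{fmt,yz}. What we add is the observation that the one-round loss of area is an Euler number of the parity sublattices, and the pruning and filling steps that turn it into both tail bounds with no control of the droplet's shape. Apart from Euler's formula for plane graphs, everything we use is proved below.

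\paragraph{Overview of the proof.}
Section~\ref{sec:tails} bounds both tails of \(T_X\), for an arbitrary finite set \(X\), in terms of its area and perimeter. The occupied set is enclosed between a connected set and a set without holes, and each of these carries an exponential supermartingale. Section~\ref{sec:window} specialises to the square.

\section{Two tail bounds from area and perimeter}\label{sec:tails}

We identify a configuration with its set of occupied sites. Write \(X'\) for the set obtained from \(X\) in one round, \(X_k\) for the set obtained in \(k\) rounds, and \(\cF_k\) for the \(\sigma\)-field of the coins of the first \(k\) rounds. All processes use the same coins. The rule is monotone, so \(X\subset Y\) implies \(X'\subset Y'\).

Let \(j_X(v)\) be the number of nearest neighbours of \(v\) in \(X\). We measure perimeter by the \emph{energy}
\[
  H(X)=\sum_{v\in\Z^2}\min\{j_X(v),\,4-j_X(v)\},
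\]
which is unchanged when \(X\) is replaced by its complement. For finite nonempty \(X\) we have \(0<H(X)<\infty\), and we set \(\rho(X)=|X|/H(X)\). We also set \(\rho(\emptyset)=0\).

\begin{theorem}[Tail bounds for a finite set]\label{thm:tails}
Let \(X\subset\Z^2\) be finite and nonempty, with \(h=H(X)\) and \(\rho_0=\rho(X)\). For every real \(t\ge0\),
\begin{align}
  \PP(T_X\le t)&\le\exp(4t/\rho_0-8\rho_0),\label{eq:lower}\\
  \PP(T_X\ge t)&\le\exp(h-4t/h).\label{eq:upper}
\end{align}
\end{theorem}

The proof needs the following notion of connectivity. Two sites are \emph{linked} if their difference is \((\pm1,\pm1)\). A \emph{cluster} of a set is a connected component with respect to links, and a \emph{hole} of \(X\) is a finite cluster of \(\Z^2\setminus X\). Links preserve the parity of the coordinate sum, and each parity class with its links is a square lattice turned through \(45^\circ\). The faces of this lattice, called \emph{cells}, are centred at the sites of the other parity. The corners of the cell centred at \(v\) are the four nearest neighbours of \(v\).

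\subsection{Properties of the energy}

\begin{lemma}[Monotonicity, isoperimetry and additivity]\label{lem:energy}
Let \(X\) be finite.
\begin{enumerate}
\item[(a)] For every outcome of the coins, \(H(X')\le H(X)\). Also, \(H(Q_N)\le8N\).
\item[(b)] We have \(|X|\le H(X)^2/16\), and hence \(H(X)\ge16\rho(X)\).
\item[(c)] If \(U,V\subset\Z^2\) are disjoint, possibly infinite, and no link joins them, then \(H(U\cup V)=H(U)+H(V)\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let \(D(X,Y)\) count the ordered pairs \((u,v)\) of nearest neighbours with \(\one_X(u)\ne\one_Y(v)\); it is symmetric in \(X\) and \(Y\). A given \(v\) contributes \(j_X(v)\) if \(v\notin Y\), and \(4-j_X(v)\) if \(v\in Y\). Thus \(H(X)\le D(X,Y)\) for every \(Y\), with equality when \(Y=X'\). It follows that
\[
  H(X')\le D(X',X)=D(X,X')=H(X),\qquad H(Q_N)\le D(Q_N,Q_N)=8N.
\]

(b) The neighbours of \(v\) form a horizontal and a vertical pair, and \(\min\{j_X(v),4-j_X(v)\}\) is at least the number of these pairs whose two states differ. In each column that meets \(X\), the vertical pair differs at the site just above the highest point of \(X\) and at the site just below the lowest. The same holds for rows and horizontal pairs. If \(X\) meets \(p\) columns and \(q\) rows, then \(H(X)\ge2(p+q)\ge4\sqrt{pq}\ge4\sqrt{|X|}\).

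(c) We compare the terms at \(v\), which clearly agree unless \(v\) has a neighbour in \(U\) and another in \(V\). These two are not linked, so they are opposite. The other two neighbours are linked to both, so they lie outside \(U\cup V\). The identity at \(v\) then reads \(2=1+1\).
\end{proof}

\subsection{Loss of area and Euler's formula}

For finite \(X\) and \(1\le i\le4\), let \(n_i\) be the number of sites with \(j_X(v)=i\). Then
\begin{equation}\label{eq:counts}
  4|X|=n_1+2n_2+3n_3+4n_4,\qquad H(X)=n_1+2n_2+n_3,
\end{equation}
and \(|X'|\) equals \(n_3+n_4\) plus a sum of \(n_2\) fair coins. The expected loss of area is therefore
\begin{equation}\label{eq:delta}
  \delta(X):=|X|-\EE|X'|=\frac{n_1-n_3}{4}.
\end{equation}
Since \(\cosh(s/2)\le e^{s^2/8}\) and \(n_2\le H(X)/2\), we also have, for every real \(s\),
\begin{equation}\label{eq:mgf}
  \EE e^{s(|X'|-|X|)}=e^{-s\delta(X)}\cosh(s/2)^{n_2}\le\exp\Bigl(-s\delta(X)+\frac{s^2H(X)}{16}\Bigr).
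\end{equation}

\begin{figure}[!htbp]
\centering
\begin{tikzpicture}[x=.6cm,y=.6cm,font=\small]
\foreach \cx/\en/\dr in {0/1/1,3/2/0,6/2/0,9/1/-1,12/0/0}{
  \draw[black!30] (\cx-1,0)--(\cx,1)--(\cx+1,0)--(\cx,-1)--cycle;
  \node at (\cx,-1.7) {\(\en\)};
  \node at (\cx,-2.5) {\(\dr\)};
}
\draw[very thick] (2,0)--(3,1);
\draw[very thick,dashed] (5,0)--(7,0);
\draw[very thick] (8,0)--(9,1)--(10,0);
\draw[very thick] (11,0)--(12,1)--(13,0)--(12,-1)--cycle;
\foreach \px/\py in {-1/0,2/0,3/1,5/0,7/0,8/0,9/1,10/0,11/0,12/1,13/0,12/-1}{
  \fill (\px,\py) circle (2.5pt);
}
\node[left] at (-1.3,-1.7) {\(H\)};
\node[left] at (-1.3,-2.5) {\(4\delta\)};
\end{tikzpicture}
\caption{The cells with an occupied corner, up to rotation, and their contributions to \(H\) and \(4\delta\). Thick segments are links between occupied sites. The dashed chord is added in the proof of Lemma~\ref{lem:euler}(b).}\label{fig:cells}
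\end{figure}

\begin{lemma}[Topological bounds on the loss of area]\label{lem:euler}
Let \(X\) be finite and nonempty.
\begin{enumerate}
\item[(a)] If \(X\) is a single cluster, then \(\delta(X)\le1\).
\item[(b)] If \(X\) has no holes, then \(\delta(X)\ge1\).
\end{enumerate}
\end{lemma}

\begin{proof}
The neighbours of a site all have the same parity, so \(\delta(X)\) is the sum of the values of \(\delta\) on the even and odd parts of \(X\). If \(X\) has no holes, then neither part does. In both cases we may therefore assume that \(X\) lies in one parity class, and work in the lattice of that class.

Let \(G\) be the plane graph formed by \(X\) and the links between its sites, and let \(\ell\) be its number of edges. Let \(m\) count the cells whose occupied corners are exactly one opposite pair. Every link is a side of two cells, so \(2\ell=(n_2-m)+2n_3+4n_4\) (Figure~\ref{fig:cells}). With~\eqref{eq:counts} and~\eqref{eq:delta}, this gives
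\begin{equation}\label{eq:gray}
  \delta(X)=|X|-\ell+n_4-m/2.
\end{equation}
Euler's formula states that, in a finite plane graph, the number of vertices minus the number of edges plus the number of bounded faces equals the number of components.

(a) The \(n_4\) cells with four occupied corners, which we call \emph{full}, are bounded faces of the connected graph \(G\). Hence \(\delta(X)\le|X|-\ell+n_4\le1\).

(b) In each of the \(m\) cells above, join the two occupied corners by a chord, and call the resulting plane graph \(G^+\). A point of the plane that lies neither on \(G^+\) nor in a full cell can be joined to a vacant corner of its cell without meeting \(G^+\). As \(X\) has no holes, links between vacant sites lead from that corner to infinity, and these also avoid \(G^+\). The bounded faces of \(G^+\) are thus exactly the full cells. Euler's formula gives \(|X|-(\ell+m)+n_4\ge1\), and~\eqref{eq:gray} yields \(\delta(X)\ge1\).
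\end{proof}

\subsection{Pruning clusters and filling holes}

For finite nonempty \(X\), let \(X^*\) be a cluster of \(X\) with the largest value of \(\rho\), chosen by any fixed rule, and put \(\emptyset^*=\emptyset\). For finite \(X\), let \(\overline X\) be the union of \(X\) and its holes, and define
\[
  \Psi(X)=|X|+H(X)^2/16.
\]

\begin{lemma}[Pruning and filling]\label{lem:clean}
Let \(X\) be finite.
\begin{enumerate}
\item[(a)] We have \(\rho(X^*)\ge\rho(X)\).
\item[(b)] The set \(\overline X\) is finite and has no holes. It satisfies \(H(\overline X)\le H(X)\) and \(\Psi(\overline X)\le\Psi(X)\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Area and energy are both sums over clusters, the latter by Lemma~\ref{lem:energy}(c). So \(\rho(X)\) is a weighted average of the ratios of the clusters.

(b) The union \(V\) of the holes lies in any square containing \(X\), so it is finite. The complement of \(\overline X\) consists of the infinite vacant clusters, so \(\overline X\) has no holes. Splitting the complement of \(X\) into \(V\) and the complement of \(\overline X\), Lemma~\ref{lem:energy}(c) gives \(H(X)=H(V)+H(\overline X)\). Finally, by Lemma~\ref{lem:energy}(b),
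\[
  \Psi(\overline X)=|X|+|V|+\frac{H(\overline X)^2}{16}\le|X|+\frac{H(V)^2+H(\overline X)^2}{16}\le\Psi(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Prune or fill after every round:
\[
  Y_0=X^*,\quad Y_{k+1}=(Y_k')^*,\qquad\qquad Z_0=\overline X,\quad Z_{k+1}=\overline{Z_k'}.
\]
By monotonicity, \(Y_k\subset X_k\subset Z_k\) for all \(k\). The empty set is absorbing for all three processes.

\smallskip
\noindent\emph{Step 1: Early extinction.}
Suppose that \(Y_k\ne\emptyset\). Lemmas~\ref{lem:clean}(a) and~\ref{lem:energy}(a) give
\begin{equation}\label{eq:stepY}
  \rho(Y_{k+1})\ge\frac{|Y_k'|}{H(Y_k)}=\rho(Y_k)+\frac{|Y_k'|-|Y_k|}{H(Y_k)}.
\end{equation}
Since \(Y_k\) is a single cluster, \(\delta(Y_k)\le1\). Applying~\eqref{eq:mgf} with \(s=-16/H(Y_k)\), and then Lemma~\ref{lem:energy}(b), we obtain
\[
  \EE\bigl[e^{-16\rho(Y_{k+1})}\bigm|\cF_k\bigr]\le e^{-16\rho(Y_k)+32/H(Y_k)}\le e^{-16\rho(Y_k)+2/\rho(Y_k)}.
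\]
Put \(W_k=\min\{e^{-16\rho(Y_k)},e^{-8\rho_0}\}\). If \(\rho(Y_k)\ge\rho_0/2\), the last display gives \(\EE[W_{k+1}\mid\cF_k]\le e^{4/\rho_0}W_k\). Otherwise \(W_k=e^{-8\rho_0}\ge W_{k+1}\), and the same inequality holds. Now \(W_0\le e^{-16\rho_0}\), while \(W_k=e^{-8\rho_0}\) on \(\{T_X\le k\}\). Therefore
\[
  \PP(T_X\le k)\le e^{8\rho_0}\,\EE W_k\le e^{4k/\rho_0-8\rho_0}.
\]
Taking \(k=\lfloor t\rfloor\) proves~\eqref{eq:lower}.

\smallskip
\noindent\emph{Step 2: Late extinction.}
Lemmas~\ref{lem:clean}(b) and~\ref{lem:energy}(a) give \(H(Z_k)\le h\) for all \(k\), and
\begin{equation}\label{eq:stepZ}
  \Psi(Z_{k+1})\le\Psi(Z_k')\le\Psi(Z_k)+|Z_k'|-|Z_k|.
\end{equation}
Let \(S=\inf\{k:Z_k=\emptyset\}\), so that \(S\ge T_X\). On \(\{S>k\}\) the set \(Z_k\) is nonempty and has no holes, so \(\delta(Z_k)\ge1\). On this event,~\eqref{eq:mgf} with \(s=8/h\) gives
\[
  \EE\bigl[e^{8\Psi(Z_{k+1})/h}\bigm|\cF_k\bigr]\le e^{-4/h}\,e^{8\Psi(Z_k)/h}.
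\]
Hence the numbers \(a_k=\EE[e^{8\Psi(Z_k)/h}\,\one_{\{S\ge k\}}]\) satisfy \(a_{k+1}\le e^{-4/h}a_k\). Also \(a_0\le e^h\), because \(\Psi(Z_0)\le\Psi(X)\le h^2/8\) by Lemma~\ref{lem:energy}(b). Therefore
\[
  \PP(T_X\ge k)\le\PP(S\ge k)\le a_k\le e^{h-4k/h}.
\]
Taking \(k=\lceil t\rceil\) proves~\eqref{eq:upper}.
\end{proof}

\section{The square: extinction window and moments}\label{sec:window}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The law of the dynamics is invariant under translations and under exchanging the two states. If \(n(x)=N\), we may thus take \(x=\one_X\) with \(X\subset Q_N\), and monotonicity gives \(T_x\le T_N\). This proves the domination. Since \(\one_{Q_N}\) itself has size \(N\), it also shows that \(\tau(N)=\EE T_N\).

By Lemma~\ref{lem:energy}(a), \(H(Q_N)\le8N\) and \(\rho(Q_N)\ge N/8\). The bound in~\eqref{eq:lower} decreases with \(\rho_0\) and the bound in~\eqref{eq:upper} increases with \(h\), so
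\begin{equation}\label{eq:square}
  \PP(T_N\le t)\le e^{32t/N-N},\qquad \PP(T_N\ge t)\le e^{8N-t/(2N)}\qquad(t\ge0).
\end{equation}
The choices \(t=N^2/64\) and \(t=17N^2\), respectively, give~\eqref{eq:window}.

The second inequality in~\eqref{eq:square} says that \(T_N/N^2\) is stochastically dominated by \(16+2\xi/N\), where \(\xi\) is exponential with mean one. This gives~\eqref{eq:expmoment}, and also the upper estimate in
\[
  64^{-r}\bigl(1-e^{-N/2}\bigr)\le N^{-2r}\,\EE T_N^r\le\EE\bigl[(16+2\xi)^r\bigr]\qquad(r>0).
\]
The lower estimate follows from the first inequality in~\eqref{eq:square} at \(t=N^2/64\). Thus \(\EE T_N^r=\Theta(N^{2r})\), and the case \(r=1\) gives \(\tau(N)=\Theta(N^2)\).
\end{proof}

For the mean alone, the two auxiliary processes give better constants without exponential estimates.

\begin{corollary}[Bounds on the mean]\label{cor:mean}
Every finite nonempty set \(X\) satisfies \(8\rho(X)^2\le\EE T_X\le\Psi(X)\). In particular, \(N^2/8\le\tau(N)\le5N^2\) for all \(N\ge1\).
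\end{corollary}

\begin{proof}
By~\eqref{eq:stepZ} and Lemma~\ref{lem:euler}(b), the nonnegative quantity \(\Psi(Z_k)\) decreases by at least \(1\) in conditional expectation while \(k<S\). Hence \(\EE T_X\le\EE S\le\Psi(X)\).

When \(Y_k\ne\emptyset\), inequality~\eqref{eq:stepY} and Lemma~\ref{lem:euler}(a) give \(\EE[\rho(Y_{k+1})\mid\cF_k]\ge\rho(Y_k)-1/H(Y_k)\ge0\). By Jensen's inequality and Lemma~\ref{lem:energy}(b),
\[
  \EE\bigl[\rho(Y_{k+1})^2\bigm|\cF_k\bigr]\ge\rho(Y_k)^2-\frac{2\rho(Y_k)}{H(Y_k)}\ge\rho(Y_k)^2-\frac18.
\]
Since \(Y_k\ne\emptyset\) implies \(T_X>k\), summing gives \(\EE[\rho(Y_k)^2]\ge\rho(X)^2-\EE T_X/8\) for all \(k\). The left side tends to zero, because \(\rho(Y_k)\le|X_k|\le H(X)^2/16\) and \(\rho(Y_k)=0\) for \(k\ge T_X\). For the square, use \(\rho(Q_N)\ge N/8\) and \(\Psi(Q_N)\le5N^2\).
\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

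\begin{enumerate}
\item \emph{The limiting constant.} Yang and Zhong ask whether \(T_N/N^2\) converges in probability. By Lemma~\ref{lem:euler}, a single cluster without holes loses exactly one site per round on average, and each parity class of \(Q_N\) has about \(N^2/2\) sites. This suggests the limit \(1/2\), which is the value in continuous time~\cite{lst}. We do not prove it: our estimates tolerate large splittings and large holes, and lose constant factors in doing so.
\item \emph{Explicit constants.} Yang and Zhong also report a separate finite-volume argument, formalised in Lean, giving \(N^2/850000\le\tau(N)\le664066N^2\) for \(N\ge16\)~\cite[Section~5]{yz}. We have not examined that development. For the exponential window and the exponential moments, they refer to the proof through continuous time.
\item \emph{Other results of~\cite{yz}.} The comparison between parallel and Poisson updates is of interest in its own right, as is the determination of the earliest possible extinction round. Neither is used or reproved here.
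\item \emph{Other lattices.} The proof that the energy is nonincreasing works for synchronous majority dynamics on any locally finite graph. Identity~\eqref{eq:gray}, by contrast, depends on the neighbours of a site being the four corners of a face. It would be interesting to find a substitute on the triangular lattice.
\end{enumerate}

\end{document}
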